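\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Nb}{\overline{\mathbb{N}}}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
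\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[First-order limit laws over finite fields]{First-order limit laws for random matrices\\ and bilinear maps over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finite field and $m$ be a positive integer. We prove that every first-order sentence about $m$ independent uniformly random $n\times n$ matrices over $k$ has a limiting probability, even if it refers to the dual space and the pairing. We extend this convergence law to random representations of any finite quiver. For $m$ random bilinear forms on $k^{a}\times k^{b}$ with $a,b\to\infty$, we determine exactly when the convergence law holds and when the zero-one law holds. In particular, the zero-one law holds if $b/a$ tends to an irrational number, which is a linear analogue of a theorem of Shelah and Spencer.
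\end{abstract}

\maketitle

\section{Introduction}
A sequence of random finite structures obeys the \emph{convergence law} if the probability of every first-order sentence has a limit, and the \emph{zero-one law} if all these limits are $0$ or $1$. Glebskii, Kogan, Liogon'kii and Talanov \cite{GKLT} and Fagin \cite{Fagin} established the zero-one law for uniformly random relational structures. It fails once function symbols are allowed, but Lynch \cite{Lynch} proved in 1985 that any fixed number of random maps from a finite set to itself obeys the convergence law. In 1988, Shelah and Spencer \cite{SS} showed that for $0<\alpha<1$ the random graph $G(n,n^{-\alpha})$ obeys the zero-one law if and only if $\alpha$ is irrational.

It is natural to ask what becomes of these theorems when finite sets are replaced by vector spaces over a finite field. The primary components of one random matrix have a joint limit distribution (see \cite{Fulman}, and \cite{LMN,Shen} for universality). Together with the quantifier elimination for modules due to Baur \cite{Baur} and Monk \cite{Monk}, this gives the analogue of Lynch's theorem for a single matrix. The argument rests on the rational canonical form, which has no counterpart for two or more matrices. For several matrices, the results known to us concern particular statistics. The closest is the work of Ernst-West, Puder and Seidel \cite{EPS} on the vectors fixed by words in random invertible matrices.

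On the side of graphs, Li and Qiao \cite{LQ} introduced in 2017 a linear algebraic Erd\H{o}s--R\'enyi model, in which the edges are replaced by random bilinear forms. They began to compare it with the classical model, and asked in particular about thresholds. To our knowledge, no first-order limit law has been proved for this model or its bipartite version. The Baur--Monk theorem does not apply here, because a space with bilinear forms is not a module.

In this paper, we prove the linear analogue of Lynch's theorem for any number of matrices (Corollary \ref{matrices}), as a case of a convergence law for random representations of quivers (Theorem \ref{main1}). We then settle the problem for the bipartite model with a fixed number $m$ of forms on $k^{a}\times k^{b}$, where $a,b\to\infty$ (Theorem \ref{main2}). Namely, the convergence law holds if and only if $ra-sb$ has a limit in $\Z\cup\{\pm\infty\}$ for all coprime positive integers $r,s$ with $r^2+s^2-mrs\leq1$. The zero-one law holds if and only if all these limits are infinite. We do not treat alternating forms on a single space, or a growing number of forms.

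The proofs have two parts. The first is an extension of the Baur--Monk theorem to a finite representation paired with its dual, which we obtain from character sums. The second is a limit law of Cohen--Lenstra type for homomorphisms into a random representation. Its leading term is a finite field version of a theorem of Crawley-Boevey \cite{CB}, and the fluctuations are handled by the moment method of Wood \cite{Wood} and Sawin--Wood \cite{SW}.

Section 2 collects the background on representations and on definable subspaces. Section 3 contains the extension of the Baur--Monk theorem. The convergence law for quivers is proved in Section 4, and bilinear forms are treated in Section 5.

We fix the following conventions. The field $k$ has $q$ elements and characteristic $p$, and $\psi:k\to\mathbb{C}^\times$ is a nontrivial additive character. Quivers are finite and representations are finite dimensional over $k$. The cardinality of a finite set $X$ is $|X|$. We put $\Zb=\Z\cup\{\pm\infty\}$ and $\Nb=\N\cup\{\infty\}$, where $0\in\N$. Both are compact in the order topology, and a sequence with a finite limit is eventually constant. An event holds \emph{with high probability} if its probability tends to $1$.

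\section{Preliminaries}
This section fixes the notation for random representations and for the structures attached to them.

\subsection{Random representations}
Let $Q$ be a quiver with vertex set $Q_0$. For $d\in\N^{Q_0}$, the \emph{random representation} $V$ of dimension vector $d$ has the spaces $V_i=k^{d_i}$, and its maps $V_h:V_i\to V_j$, one for each arrow $h:i\to j$, are independent and uniformly distributed.

Suppose that $Q$ is acyclic. We write $\hom(M,N)$ and $\ext(M,N)$ for the dimensions of $\Hom(M,N)$ and $\Ext^1(M,N)$, and $\Inj(M,N)$ for the set of injective homomorphisms. The \emph{Euler form} is
$$\lr{e,d}=\sum_{i\in Q_0}e_id_i-\sum_{h:i\to j}e_id_j .$$
Inside this form a representation stands for its dimension vector. Thus $\lr{M,N}=\hom(M,N)-\ext(M,N)$.

\begin{lemma}\label{first}
Let $V$ be the random representation of dimension vector $d$. For any representation $M$,
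\begin{equation}\label{inj}
\E|\Inj(M,V)|=q^{\lr{M,d}}\prod_{i\in Q_0}\prod_{j=0}^{\dim M_i-1}(1-q^{j-d_i}).
\end{equation}
Moreover, with $K$ running over the subrepresentations of $M$,
\begin{equation}\label{bounds}
\E|\Hom(M,V)|\leq\sum_{K}q^{\lr{M/K,d}},\qquad \E|\Ext^1(M,V)|\leq\sum_{K}q^{-\lr{K,d}}.
\end{equation}
\end{lemma}
\begin{proof}
Fix injective linear maps $f_i:M_i\to V_i$. For an arrow $h:i\to j$, the condition $V_hf_i=f_jM_h$ prescribes $V_h$ on a subspace of dimension $\dim M_i$, so it has probability $q^{-d_j\dim M_i}$. Counting the families $(f_i)$ gives (\ref{inj}). The first inequality follows by sorting homomorphisms by their kernels, and the second follows on dividing by $q^{\lr{M,d}}$.
\end{proof}

We also need Riedtmann's formula \cite{Riedtmann}, in the following summed form. If $B,N$ are finite modules over a finite dimensional $k$-algebra, then
\begin{equation}\label{ried}
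\sum_{[B']}\frac{|\{\iota\in\Inj(B,B')\mid \operatorname{coker}\iota\cong N\}|}{|\Aut B'|}=\frac{|\Ext^1(N,B)|}{|\Hom(N,B)|\,|\Aut N|},
\end{equation}
where the sum is over isomorphism classes.

\subsection{Definable subspaces}
Let $Q$ be any quiver. For a finite list $I=(i_1,\ldots,i_l)$ of vertices, put $V^I=V_{i_1}\oplus\cdots\oplus V_{i_l}$. Consider a finite system of homogeneous linear equations on $V^I\oplus V^J$ whose coefficients are linear combinations of paths. The rule $\varphi$ which assigns to each $V$ the projection $\varphi(V)\subseteq V^I$ of the solution space is called a \emph{pp-subspace} (cf. \cite{Prest}). Sums, intersections, products and projections of pp-subspaces are pp-subspaces.

A \emph{pp-pair} $\pi=\varphi/\varphi'$ consists of pp-subspaces with $\varphi'(V)\subseteq\varphi(V)$ for all $V$. We set
$$\pi(V)=\dim\varphi(V)-\dim\varphi'(V)\in\N .$$
There are countably many pp-pairs.

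Suppose that $Q$ is acyclic. A system of equations is then a morphism between finite dimensional projective representations, and its solution space is $\Hom(M,V)$, where $M$ is the cokernel. The dimension of a projection of a solution space is the difference of the dimensions of two solution spaces. Hence, for every pp-pair $\pi$ there are representations $M,N$ such that
\begin{equation}\label{pphom}
\pi(V)=\hom(M,V)-\hom(N,V)\quad\text{for all }V.
\end{equation}

\begin{definition}
The \emph{paired structure} $V^\sharp$ of a representation $V$ is the many-sorted first-order structure with sorts $V_i$ and $V_i^*$ for $i\in Q_0$. It carries the vector space operations, the maps $V_h$ and their transposes, and for each $c\in k$ the relation $\xi(x)=c$ on $V_i^*\times V_i$. Each scalar is regarded as a unary function.
\end{definition}

Every sentence about $V$ in the usual language of modules is in particular a sentence about $V^\sharp$.

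\section{Sentences about a representation and its dual}
In this section $Q$ is an arbitrary quiver. We show that the truth of a sentence in $V^\sharp$ is controlled by finitely many pp-pairs. Without the dual sorts, this is the Baur--Monk theorem for finite modules.

Let $I,J$ be lists of vertices, and consider variables $x\in V^I$ and $\xi\in(V^J)^*$. We call a pp-subspace $R$ of $V^I\oplus V^J$ a \emph{relation}, and put $R_x=\{x'\in V^J\mid(x,x')\in R(V)\}$.

\begin{definition}
The function attached to a relation $R$ is
$$f_R(x,\xi)=\frac1{|R_x|}\sum_{x'\in R_x}\psi(\xi(x')),$$
with $f_R(x,\xi)=0$ if $R_x$ is empty. A \emph{basic function} is a finite linear combination of the functions $f_R$ with complex coefficients not depending on $V$.
\end{definition}

A nonempty $R_x$ is a coset of $R_0$. So the values of $f_R$ lie in the finite set $\Omega$ consisting of $0$ and the $p$-th roots of unity. Define relations $R+R'$ and $R-R'$ by $(R\pm R')_x=R_x\pm R'_x$. A surjective affine map has fibres of equal size, whence
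\begin{equation}\label{product}
f_Rf_{R'}=f_{R+R'},\qquad f_R\overline{f_{R'}}=f_{R-R'}.
\end{equation}
Also $f_R=1$ for $R=V^I\oplus0$. Thus the basic functions form a unital algebra. Every function on $\Omega^l$ is a polynomial, so \emph{any function of finitely many $f_R$ is basic}.

Now single out one variable $y$, which is a component of $x$ or of $\xi$. It ranges over $Y=V_i$ or $Y=V_i^*$. Denote the remaining variables by $z$.

\begin{lemma}\label{sum}
To each relation $R$ one can attach a subspace $Y_R=Y_R(V)$ of $Y$ and a relation $R^\flat$ for the variables $z$ such that, for all $V$,

$(1)$ $\sum_{y\in Y}f_R(z,y)=|Y_R|\,f_{R^\flat}(z)$;

$(2)$ $Y_{R-R'}=Y_R\cap Y_{R'}$;

$(3)$ $\dim Y_R/(Y_R\cap Y_{R'})=\pi(V)$ for a pp-pair $\pi$ depending only on $R,R'$.
\end{lemma}
\begin{proof}
Suppose first that $x=(x_0,y)$. Put $Y_R=\{y\mid R_{(0,y)}\neq\emptyset\}$, and let $R^\flat$ be the projection of $R$ which forgets $y$. Consider
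$$X=\{(y,x')\mid(x_0,y,x')\in R(V)\}.$$
If $X$ is empty, both sides of (1) vanish. Otherwise $X$ is an affine space. It projects onto a coset of $Y_R$ and onto $R^\flat_{x_0}$, so both sides of (1) equal $|Y_R|$ times the average of $\psi(\xi(x'))$ over $X$. Statement (2) holds because $(R-R')_x$ is nonempty exactly when $R_x$ and $R'_x$ are. Statement (3) holds because $Y_R$ is a pp-subspace.

Suppose next that $\xi=(\xi_0,y)$, and write accordingly $x'=(x_0',w)$ with $w\in V_i$. Let $Z_R\subseteq V_i$ be the projection of $R_0$, let $Y_R\subseteq V_i^*$ be its annihilator, and put
$$R^\flat=\{(x,x_0')\mid(x,x_0',0)\in R\}.$$
Summation over $y$ kills the terms with $w\neq0$. Therefore
$$\sum_{y}f_R(x,\xi_0,y)=\frac{|V_i|}{|R_0|}\sum_{x_0'\in R^\flat_x}\psi(\xi_0(x_0'))=\frac{|V_i|\,|R^\flat_0|}{|R_0|}f_{R^\flat}(x,\xi_0).$$
Since $|R_0|=|R_0^\flat|\,|Z_R|$, this is (1). The equality $Z_{R-R'}=Z_R+Z_{R'}$ gives (2), and (3) holds with $\pi=(Z_R+Z_{R'})/Z_R$.
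\end{proof}

We call a sequence of representations $(V_n)$ \emph{pp-convergent} if $\pi(V_n)$ converges in $\Nb$ for every pp-pair $\pi$.

\begin{proposition}\label{elim}
Let $(V_n)$ be pp-convergent. For every first-order formula there is a basic function which coincides with the indicator function of the formula on $V_n^\sharp$ for all large $n$.
\end{proposition}
\begin{proof}
We use induction on the formula. There are three kinds of atomic formulas. An equation in $x$ defines a pp-subspace $\varphi$, and its indicator is $f_R$ for $R=\varphi\oplus0$. An equation in $\xi$ says that $\xi$ vanishes on the image $\varphi'$ of a linear map given by paths, and its indicator is $f_R$ for $R=V^I\oplus\varphi'$. A pairing relation can be written as $\xi(Tx)=c$, where $T:V^I\to V^J$ is given by paths. Its indicator is
$$q^{-1}\sum_{\lambda\in k}\psi(-\lambda c)f_{\operatorname{graph}(\lambda T)}.$$
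Negations and conjunctions cause no difficulty, since basic functions form a unital algebra.

It remains to treat $\exists y\,\sigma(z,y)$, where the indicator of $\sigma$ is $F=\sum_jc_jf_{R_j}$ for large $n$. Write $Y_j=Y_{R_j}(V_n)$. For fixed $z$, equip the functions of $y$ with the inner product $(g,g')=\sum_yg(y)\overline{g'(y)}$. By (\ref{product}) and Lemma \ref{sum},
\begin{equation}\label{gram}
(f_{R_i},f_{R_j})=|Y_i\cap Y_j|\,f_{(R_i-R_j)^\flat}(z).
\end{equation}
By Lemma \ref{sum}(3), the codimensions of $Y_i\cap Y_j$ in $Y_i$ and in $Y_j$ converge in $\Nb$. Write $i\sim j$ if both limits are finite. This is an equivalence relation. For each class $C$, choose $j(C)\in C$ and put $F_C=\sum_{j\in C}c_jf_{R_j}$.

For $i,j\in C$, the ratio $|Y_i\cap Y_j|/|Y_{j(C)}|$ is eventually constant. So (\ref{gram}) provides a basic function $G_C$ such that, for large $n$,
$$\|F_C\|^2=|Y_{j(C)}|\,G_C(z).$$
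The values of $G_C$ lie in a finite set independent of $n$. Hence there is $\varepsilon>0$ such that, for large $n$ and every $z$, either $F_C(z,\cdot)=0$ or $\|F_C\|^2\geq\varepsilon|Y_{j(C)}|$.

For $i\not\sim j$ we have $|Y_i\cap Y_j|/\sqrt{|Y_i||Y_j|}\to0$. Using (\ref{gram}) again, we find $\delta_n\to0$, independent of $z$, such that
$$|(F_C,F_{C'})|\leq\delta_n\|F_C\|\,\|F_{C'}\|\qquad(C\neq C').$$
Once $\delta_n$ is less than the reciprocal of the number of classes, the nonzero functions among the $F_C(z,\cdot)$ are linearly independent, because their normalized Gram matrix is strictly diagonally dominant.

Thus, for large $n$, the function $F(z,\cdot)=\sum_CF_C(z,\cdot)$ is nonzero if and only if $G_C(z)\neq0$ for some $C$. The indicator of this condition is a function of the finitely many $f_{(R_i-R_j)^\flat}(z)$, so it is basic.
\end{proof}

\begin{theorem}\label{BM}
For every sentence $\sigma$ there are $t\in\N$ and pp-pairs $\pi_1,\ldots,\pi_t$ such that the truth of $\sigma$ in $V^\sharp$ depends only on the numbers $\min(\pi_l(V),t)$, $1\leq l\leq t$.
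\end{theorem}
\begin{proof}
Enumerate all pp-pairs as $\pi_1,\pi_2,\ldots$. If the assertion fails, then for every $t$ there are $V_t,V_t'$ having the same numbers $\min(\pi_l,t)$ for $l\leq t$, with $\sigma$ true for $V_t$ and false for $V'_t$. By a diagonal argument, a subsequence of $(V_t)$ is pp-convergent. The corresponding subsequence of $(V_t')$ has the same limits, so the sequence obtained by alternating the two is pp-convergent. A basic function in no variables is a constant. By Proposition \ref{elim}, the truth value of $\sigma$ along the alternating sequence is eventually constant, a contradiction.
\end{proof}

\section{The convergence law for random representations}
In this section, $Q$ is acyclic except in Theorem \ref{main1} and its corollary.

\begin{definition}
A sequence $(d_n)$ of dimension vectors is \emph{regular} if all its coordinates tend to $\infty$ and the scalar product $\theta\cdot d_n$ converges in $\Zb$ for every $\theta\in\Z^{Q_0}$.
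\end{definition}

For example, $nd+e$ is regular whenever $d$ has positive coordinates. By a diagonal argument, every sequence whose coordinates tend to $\infty$ has a regular subsequence.

Fix a regular sequence $(d_n)$, and let $V_n$ be the random representation of dimension vector $d_n$. Put $\chi(M)=\lim_n\lr{M,d_n}\in\Zb$. We define three full subcategories:
\begin{align*}
\T&=\{M\mid\text{every nonzero quotient of $M$ has }\chi=-\infty\},\\
\A&=\{M\mid\chi(M)\text{ is finite and no quotient of $M$ has }\chi=+\infty\},\\
\F&=\{M\mid\text{every nonzero subrepresentation of $M$ has }\chi=+\infty\}.
\end{align*}
The following is the usual formalism of semistability \cite{King}, with values in an ordered group.

\begin{lemma}\label{HN}
$(1)$ The categories $\T,\A,\F$ are closed under extensions.

$(2)$ A subrepresentation or quotient of an object of $\A$ lies in $\A$ if and only if its $\chi$ is finite. The category $\A$ is closed under kernels and cokernels, hence abelian.

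$(3)$ Every representation $M$ has subrepresentations $M'\subseteq M''$ with $M'\in\T$, $M''/M'\in\A$ and $M/M''\in\F$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the quotient of $\Z^{Q_0}$ by the subgroup of all $e$ for which $\lr{e,d_n}$ has a finite limit. It is a totally ordered group, the positive classes being those with limit $+\infty$. Write $[M]\in\Gamma$ for the class of $M$. Then $M\in\A$ if and only if $[M]=0$ and $[K]\geq0$ for all $K\subseteq M$.

A subrepresentation (quotient) of an extension is an extension of subrepresentations (quotients) of the two ends, which gives (1). The first assertion of (2) is immediate. The image of a morphism in $\A$ has class $\leq0$ as a quotient and class $\geq0$ as a subrepresentation. So the image, kernel and cokernel have class $0$ and lie in $\A$.

For (3), let $\gamma$ be the least class of a subrepresentation of $M$. Since $[K+K']+[K\cap K']=[K]+[K']$, the subrepresentations of class $\gamma$ are closed under sums and intersections. Let $M'$ be the smallest and $M''$ the largest of them. Then $[M'/K]<0$ for $K\subsetneq M'$, and $[K/M'']>0$ for $K\supsetneq M''$. Finally $[K/M']\geq0=[M''/M']$ for $M'\subseteq K\subseteq M''$.
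\end{proof}

\begin{lemma}\label{split}
For any $M'\subseteq M''\subseteq M$ as in Lemma $\ref{HN}(3)$, with high probability
$$\hom(M,V_n)=\lr{M/M'',d_n}+\hom(M''/M',V_n).$$
\end{lemma}
\begin{proof}
By (\ref{bounds}), the expectations of the positive integers $|\Hom(M',V_n)|$ and $|\Ext^1(M/M'',V_n)|$ tend to $1$. So both spaces vanish with high probability. In that event $\Hom(M,V_n)=\Hom(M/M',V_n)$, and the sequence
$$0\to\Hom(M/M'',V_n)\to\Hom(M/M',V_n)\to\Hom(M''/M',V_n)\to0$$
is exact, with first term of dimension $\lr{M/M'',d_n}$.
\end{proof}

The next lemma is an instance of the solution of the moment problem by Sawin and Wood \cite{SW}. We include a proof of the case we need.

\begin{lemma}\label{moment}
Let $\Lambda$ be a finite dimensional $k$-algebra with simple modules $S_1,\ldots,S_g$, and put $q_l=|\End S_l|$. Let $\chi$ be an integer valued function on finite $\Lambda$-modules which is additive on short exact sequences. Suppose that $H_n$ are random finite $\Lambda$-modules with $\E|\Inj(B,H_n)|\to q^{\chi(B)}$ for every finite module $B$. Then the isomorphism class of $H_n$ converges in distribution, and
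\begin{equation}\label{measure}
\lim_n\mathbb{P}(H_n\cong B)=\frac{q^{\chi(B)}}{|\Aut B|}\prod_{l=1}^g\prod_{j\geq1}(1-u_lq_l^{-j}),
\end{equation}
where $u_l=q^{\chi(S_l)}|\Ext^1_\Lambda(S_l,B)|/|\Hom_\Lambda(S_l,B)|$.
\end{lemma}
\begin{proof}
Fix $B$. For $\iota\in\Inj(B,H)$, let $w_l(\iota)$ be the multiplicity of $S_l$ in the socle of $H/\iota B$. For $e\in\N^g$, put $S^e=\bigoplus_lS_l^{e_l}$ and
$$Z_e(H)=\sum_{\iota\in\Inj(B,H)}\prod_{l=1}^g\gauss{w_l(\iota)}{e_l}{q_l},$$
where the brackets are Gaussian binomial coefficients. This number counts the pairs $(\iota,B')$ with $\iota B\subseteq B'\subseteq H$ and $B'/\iota B\cong S^e$. The number of submodules of $H$ isomorphic to $B'$ is $|\Inj(B',H)|/|\Aut B'|$. Hence the hypothesis and (\ref{ried}) give
\begin{equation}\label{ze}
\lim_n\E Z_e(H_n)=q^{\chi(B)}\prod_{l=1}^g\frac{u_l^{e_l}}{|\GL_{e_l}(\mathbb{F}_{q_l})|}.
\end{equation}

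For $w\geq1$, induction on $t$ and the $q$-Pascal rule show that
$$\sum_{j=0}^t(-1)^jq_l^{\binom j2}\gauss{w}{j}{q_l}=(-1)^tq_l^{\binom{t+1}2}\gauss{w-1}{t}{q_l}.$$
The right side has modulus at most $q_l^{\binom{t+1}2}\gauss{w}{t}{q_l}$. For $w=0$ the left side is $1$. We substitute $w=w_l(\iota)$, multiply over $l$ and sum over $\iota$. Since $\iota$ is an isomorphism exactly when all $w_l(\iota)$ vanish, we obtain
\begin{equation*}
\begin{split}
&\Big||\Aut B|\,\mathbf{1}_{H\cong B}-\sum_{e\in\{0,\ldots,t\}^g}Z_e(H)\prod_l(-1)^{e_l}q_l^{\binom{e_l}2}\Big|\\
&\qquad\qquad\leq\sum_{\emptyset\neq L\subseteq\{1,\ldots,g\}}Z_{t\mathbf{1}_L}(H)\prod_{l\in L}q_l^{\binom{t+1}2}.
\end{split}
\end{equation*}
Take expectations for $H=H_n$, let $n\to\infty$, and then let $t\to\infty$. The order of $\GL_t(\mathbb{F}_{q_l})$ is at least a positive constant times $q_l^{t^2}$, so the right side tends to $0$ by (\ref{ze}). Now (\ref{measure}) follows from Euler's identity
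$$\sum_{j\geq0}\frac{(-u_l)^jq_l^{\binom j2}}{|\GL_j(\mathbb{F}_{q_l})|}=\prod_{j\geq1}(1-u_lq_l^{-j}).$$

Finally, $|H_n|=|\Hom(\Lambda,H_n)|=\sum_K|\Inj(\Lambda/K,H_n)|$ has bounded expectation. There are finitely many modules of bounded size up to isomorphism. So the sequence is tight, and the limits (\ref{measure}) sum to $1$.
\end{proof}

\begin{proposition}\label{joint}
For $A_1,\ldots,A_t\in\A$, the vector $(\hom(A_l,V_n))_{l}$ converges in distribution in $\N^t$. The limit depends only on $A_1,\ldots,A_t$, the category $\A$ and the restriction of $\chi$ to $\A$.
\end{proposition}
\begin{proof}
Let $\C\subseteq\A$ consist of the subquotients, taken in $\A$, of finite direct sums of copies of $\bigoplus_lA_l$. A $k$-linear abelian length category with finite dimensional Hom spaces has a projective generator as soon as all its objects are subquotients of powers of one object \cite[Proposition 2.14]{Deligne}. Therefore we may identify $\C$ with the category of finite modules over a finite dimensional algebra $\Lambda$.

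The functor $\Hom(-,V_n)$ on $\C$ takes cokernels to kernels. Applying it to free presentations, we see that it is represented by its value on $\Lambda$, which is a finite $\Lambda$-module $H_n$. For $B\in\C$, formula (\ref{inj}) and Lemma \ref{HN}(2) give
\begin{equation}\label{hommoment}
\E|\Hom(B,H_n)|=\E|\Hom(B,V_n)|\longrightarrow\sum_{K\subseteq B,\ K\in\A}q^{\chi(B/K)},
\end{equation}
because the remaining quotients of $B$ have $\chi=-\infty$. On the other hand, $|\Hom(B,H_n)|$ is the sum of $|\Inj(B/K,H_n)|$ over the same $K$. Induction on the length of $B$ yields $\E|\Inj(B,H_n)|\to q^{\chi(B)}$. Since $\hom(A_l,V_n)=\hom(A_l,H_n)$, the result follows from Lemma \ref{moment}.
\end{proof}

\begin{theorem}\label{main1}
Let $Q$ be any quiver, let $(d_n)$ be regular, and let $V_n$ be the random representation of dimension vector $d_n$. Then $V_n^\sharp$ obeys the convergence law. If $Q$ is acyclic and $\A=0$, then $V_n^\sharp$ obeys the zero-one law.
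\end{theorem}
\begin{proof}
$(i)$ Suppose that $Q$ is acyclic. Let $\pi$ be a pp-pair. Applying Lemma \ref{split} to the two representations in (\ref{pphom}), we find $\theta\in\Z^{Q_0}$ and $A,A'\in\A$ such that, with high probability,
\begin{equation}\label{key}
\pi(V_n)=\theta\cdot d_n+\hom(A,V_n)-\hom(A',V_n).
\end{equation}
The first term converges in $\Zb$. By Proposition \ref{joint}, for any pp-pairs $\pi_1,\ldots,\pi_t$ the numbers $\min(\pi_l(V_n),t)$ converge jointly in distribution. If $\A=0$, the limit is deterministic. Both assertions now follow from Theorem \ref{BM}.

$(ii)$ For arbitrary $Q$, let $\widetilde Q$ be the acyclic quiver with vertices $i',i''$ and an arrow $e_i:i'\to i''$ for each $i\in Q_0$, and with an arrow $\tilde h:i'\to j''$ for each arrow $h:i\to j$ of $Q$. Give both $i'$ and $i''$ the dimension $(d_n)_i$. This is a regular sequence for $\widetilde Q$. Let $\widetilde V$ be its $n$-th random representation, and let $\tau$ be the sentence saying that all $\widetilde V_{e_i}$ are bijective. Then
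$$\mathbb{P}(\tau)\longrightarrow\prod_{j\geq1}(1-q^{-j})^{|Q_0|}>0.$$
Conditionally on $\tau$, the spaces $\widetilde V_{i'}$ and the maps $\widetilde V_{e_j}^{-1}\widetilde V_{\tilde h}$ form the random representation of $Q$ of dimension vector $d_n$. These maps and their transposes are definable in $\widetilde V^\sharp$. So every sentence $\sigma$ translates into a sentence $\tilde\sigma$ with $\mathbb{P}(\sigma)=\mathbb{P}(\tilde\sigma\wedge\tau)/\mathbb{P}(\tau)$, and this converges by $(i)$.
\end{proof}

\begin{corollary}\label{matrices}
Let $X_1,\ldots,X_m$ be independent and uniformly distributed in the set of $n\times n$ matrices over $k$, or in $\GL_n(k)$. Then every first-order sentence about $k^n$, its dual space, the pairing, and the operators $X_l$ and their transposes has a limiting probability as $n\to\infty$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main1} to the quiver with one vertex and $m$ loops, with $d_n=n$. For $\GL_n(k)$, condition on the sentence saying that all $X_l$ are bijective, whose limiting probability is positive.
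\end{proof}

\begin{remark}
Let $Q$ be acyclic, and suppose that $d_n/n$ tends to a vector whose coordinates are positive and linearly independent over $\mathbb{Q}$. Then $(d_n)$ is regular. Since the Euler form is nondegenerate, $\A=0$, so the zero-one law holds.
\end{remark}

\section{Random bilinear maps}
In this section we fix $m\geq1$. Let $\B(a,b)$ be the random structure consisting of the vector spaces $U=k^a$ and $W=k^b$ and the relations $\beta_l(u,w)=c$, for $1\leq l\leq m$ and $c\in k$, where $\beta_1,\ldots,\beta_m:U\times W\to k$ are independent uniformly random bilinear forms. Put
$$\Delta_m=\{(r,s)\in\Z_{>0}^2\mid\gcd(r,s)=1,\ r^2+s^2-mrs\leq1\}.$$

Let $Q$ be the Kronecker quiver with $m$ arrows $1\to2$. The maps $u\mapsto\beta_l(u,\cdot)$ make $V=(U,W^*)$ the random representation of $Q$ of dimension vector $(a,b)$. Every sentence about $\B(a,b)$ is a sentence about $V^\sharp$.

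For a representation $M$, put $r(M)=\dim M_1$ and $s(M)=m\dim M_1-\dim M_2$. Then
$$\lr{M,(a,b)}=r(M)a-s(M)b .$$
The \emph{slope} of $M\neq0$ is $\mu(M)=s(M)/r(M)$, with $\mu(M)=-\infty$ if $r(M)=0$. It is an increasing function of the usual slope $\dim M_1/(\dim M_1+\dim M_2)$. Recall that $M$ is \emph{semistable} if $\mu(K)\leq\mu(M)$ for all nonzero $K\subseteq M$. Every representation has a Harder--Narasimhan filtration, whose factors are semistable of strictly decreasing slopes (cf. \cite{Reineke}).

The following fact is well known over algebraically closed fields (cf. \cite{Kac,King}). We give a proof over $k$.

\begin{lemma}\label{roots}
Let $r,s$ be coprime positive integers. There is a semistable representation of slope $s/r$ if and only if $(r,s)\in\Delta_m$.
\end{lemma}
\begin{proof}
The vector $v=(r,mr-s)$ is primitive, and $\lr{v,v}=r^2+s^2-mrs$. A semistable representation of slope $s/r$ contains a minimal nonzero subrepresentation $S$ of the same slope. The ring $\End S$ is a finite division ring, hence a field $k'$. Regarded as a representation over $k'$, $S$ has dimension vector $Nv$ for some $N\geq1$ and only scalar endomorphisms. Thus $N^2\lr{v,v}\leq1$, and $(r,s)\in\Delta_m$.

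Conversely, let $\lr{v,v}\leq1$. Then $s\leq mr$, so $v$ is a dimension vector. Consider a representation $M$ of dimension vector $v$ over a finite extension $k'$ of $k$ which is not semistable. Let $K$ be the first term of its Harder--Narasimhan filtration, and let $e,f$ be the dimension vectors of $K$ and $M/K$. Then $D=e_1f_2-e_2f_1>0$. Also $\lr{e,f}\leq0$, since $\Hom(K,M/K)=0$. Direct calculation gives
$$\lr{f,e}-\lr{e,f}=mD,\qquad f_1\lr{e,f}=e_1\lr{f,f}-f_2D,$$
$$\lr{e,e}\lr{f,f}-\lr{e,f}\lr{f,e}=D^2 .$$
If $\lr{e,f}=0$, these identities show in turn that $\lr{f,e}$, $\lr{f,f}$ and $\lr{e,e}$ are positive. Then $\lr{v,v}\geq3$, a contradiction. Hence $\lr{e,f}<0$.

The expected number of subrepresentations of dimension vector $e$ in a random representation of dimension vector $v$ over $k'$ is
$$\gauss{v_1}{e_1}{|k'|}\gauss{v_2}{e_2}{|k'|}|k'|^{-me_1f_2}=O\big(|k'|^{\lr{e,f}}\big).$$
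So a semistable representation of dimension vector $v$ exists over a sufficiently large $k'$. It is semistable as a representation over $k$ as well, because extending scalars back to $k'$ turns it into the direct sum of its Galois conjugates.
\end{proof}

For a sequence $d_n=(a_n,b_n)$ and $(r,s)\in\Delta_m$, we write
$$c(r,s)=\lim_n(ra_n-sb_n)\in\Zb$$
whenever this limit exists.

\begin{lemma}\label{slopes}
Let $(d_n)$ be regular and let $M\neq0$ be semistable.

$(1)$ If $\mu(M)\leq0$, then $M\in\F$. If $\mu(M)=s/r$ with $(r,s)\in\Delta_m$, then $M$ lies in $\T$, $\A$ or $\F$ according as $c(r,s)$ is $-\infty$, finite or $+\infty$.

$(2)$ Every nonzero object of $\A$ is semistable of positive slope.

$(3)$ If $\mu(M)>0$, then for each $j$ the conditions $\hom(M,V)\geq j$ and $\ext(M,V)\geq j$ are expressed by sentences about $\B(a,b)$. Moreover, at least one of the sequences $\hom(M,V_n)$ and $\ext(M,V_n)$ is tight.
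\end{lemma}
\begin{proof}
(1) Let $K\subseteq M$ be nonzero. If $r(K)=0$, then $\chi(K)=+\infty$. Otherwise
$$\lr{K,d_n}=r(K)(a_n-\mu(K)b_n)\geq r(K)(a_n-\mu(M)b_n).$$
If $\mu(M)>0$, then a nonzero quotient $N$ of $M$ has $\mu(N)\geq\mu(M)$. Hence $r(N)>0$ and $\lr{N,d_n}\leq r(N)(a_n-\mu(M)b_n)$. These inequalities give (1).

(2) Let $A\in\A$ be nonzero. As $\chi(A)$ is finite, $\mu(A)$ is positive and $a_n-\mu(A)b_n$ is bounded. A subrepresentation of larger slope would have $\chi=-\infty$, which is excluded.

(3) Since $M$ has no quotient of slope $-\infty$, it is generated by $M_1$. So it has a projective resolution
$$0\to P_2^{s(M)}\to P_1^{r(M)}\to M\to0,$$
where $P_i$ is the indecomposable projective at the vertex $i$. Therefore $\hom(M,V)$ and $\ext(M,V)$ are the dimensions of the left and right radicals of a form $\sum_{l,i,j}\lambda_{lij}\beta_l(u_i,w_j)$ on $U^{r(M)}\times W^{s(M)}$, with constants $\lambda_{lij}\in k$ depending only on $M$. Both radicals are definable, which proves the first assertion. By (\ref{bounds}), $\E|\Hom(M,V_n)|$ is bounded if $M\in\T$ or $M\in\A$, and $\E|\Ext^1(M,V_n)|$ is bounded if $M\in\F$. The second assertion now follows from Lemma \ref{roots} and (1).
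\end{proof}

\begin{proposition}\label{same}
Two regular sequences $(a_n,b_n)$ give the same limiting probability to every sentence about $\B(a_n,b_n)$ if and only if they have the same function $c:\Delta_m\to\Zb$.
\end{proposition}
\begin{proof}
We first show that $c$ determines the limiting probabilities. By Lemmas \ref{roots} and \ref{slopes}, $c$ determines $\A$ and the restriction of $\chi$ to $\A$. Along the Harder--Narasimhan filtration of a representation, the slope $\mu$ decreases and $a_n-\mu b_n$ increases. So the factors lie first in $\T$, then in $\A$, then in $\F$, and the places where these changes occur are determined by $c$. Grouping the factors, we get a filtration as in Lemma \ref{HN}(3) which depends only on $c$.

Hence, for a given pp-pair $\pi$, formula (\ref{key}) holds with the same $\theta,A,A'$ for all regular sequences having the function $c$. By Theorem \ref{BM} and Proposition \ref{joint}, it suffices to prove that $c$ determines $\lim_n\theta\cdot d_n$. Note that $\pi(V_n)\geq0$ and that the last two terms of (\ref{key}) are tight. Therefore
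\begin{equation}\label{notminus}
\lim_n\theta\cdot d_n\neq-\infty\quad\text{for every regular sequence having the function }c.
\end{equation}

The limit is clearly determined if the coordinates of $\theta$ do not have opposite signs, or if $\theta$ is a multiple of $(r,-s)$ with $(r,s)\in\Delta_m$. In the remaining case, $\theta$ is a nonzero multiple of $(r,-s)$, where $r,s$ are coprime and positive and $(r,s)\notin\Delta_m$. We claim that the limit is then $+\infty$.

If not, it is finite by (\ref{notminus}), and so $a_n/b_n\to s/r$. The polynomial $x^2-mx+1$ is positive at $s/r$, whereas its value at $s'/r'$ is at most $1/r'^2$ for $(r',s')\in\Delta_m$. So only finitely many such fractions $s'/r'$ lie near $s/r$, and some open interval $J\subseteq(0,\infty)$ around $s/r$ contains none of them. For any positive integers $a,b$ with $a/b\in J$, the regular sequence $(na,nb)$ has the same function $c$. Choosing $a/b$ on the appropriate side of $s/r$, we get $\theta\cdot(a,b)<0$, contrary to (\ref{notminus}). This proves the claim.

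Conversely, let $(r,s)\in\Delta_m$. By Lemma \ref{roots}, there is a semistable $M$ with $(r(M),s(M))=N(r,s)$ for some $N\geq1$. By Theorem \ref{main1} and Lemma \ref{slopes}(3), the pair $(\hom(M,V_n),\ext(M,V_n))$ converges in distribution in $\Nb^{\,2}$. Its limit law is determined by the limiting probabilities of sentences, and gives no mass to $(\infty,\infty)$. Away from that point, subtraction is a continuous map to $\Zb$. Since
$$\hom(M,V_n)-\ext(M,V_n)=N(ra_n-sb_n),$$
the limit law determines $c(r,s)$.
\end{proof}

\begin{theorem}\label{main2}
Let $a_n\to\infty$ and $b_n\to\infty$.

$(1)$ The structures $\B(a_n,b_n)$ obey the convergence law if and only if $ra_n-sb_n$ converges in $\Zb$ for every $(r,s)\in\Delta_m$.

$(2)$ They obey the zero-one law if and only if, in addition, all these limits are infinite.
\end{theorem}
\begin{proof}
(1) Suppose that all the limits $c(r,s)$ exist. By Theorem \ref{main1} and Proposition \ref{same}, the probability of a given sentence has the same limit along all regular subsequences. Every subsequence contains a regular one, so the probability converges. If some $c(r,s)$ does not exist, then there are two regular subsequences with different values of $c(r,s)$. By Proposition \ref{same}, the convergence law fails.

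(2) By (1), we may assume that the convergence law holds and pass to a regular subsequence. If all $c(r,s)$ are infinite, then $\A=0$ by Lemmas \ref{roots} and \ref{slopes}, and Theorem \ref{main1} gives the zero-one law.

Otherwise $\A\neq0$ by the same lemmas. Let $S$ be a simple object of $\A$, and put $q_S=|\End S|$, $u=q^{\chi(S)}$ and $X_n=|\Hom(S,V_n)|$. Since $X_n^j=|\Hom(S^j,V_n)|$, formula (\ref{hommoment}) shows that all moments of $X_n$ converge, and that
$$\E X_n\to1+u,\qquad\E X_n^2\to1+(q_S+1)u+u^2 .$$
By Proposition \ref{joint}, $X_n$ converges in distribution. As its third moments are bounded, the limit has variance $(q_S-1)u>0$. So for some $j$, the event $\hom(S,V_n)\geq j$ has limiting probability strictly between $0$ and $1$. This event is expressed by a sentence, by Lemma \ref{slopes}.
\end{proof}

\begin{corollary}\label{irrational}
Let $\alpha>0$, and consider the structures $\B(n,\lfloor\alpha n\rfloor)$.

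$(1)$ The zero-one law holds if and only if $\alpha$ is not of the form $r/s$ with $(r,s)\in\Delta_m$. In particular, in the range $\alpha+\alpha^{-1}\leq m$ it holds if and only if $\alpha$ is irrational.

$(2)$ If $\alpha=r/s$ with $(r,s)\in\Delta_m$, then the convergence law holds along each residue class of $n$ modulo $s$. It holds along all $n$ if and only if $s=1$.

$(3)$ Distinct irrational numbers in the range $\alpha+\alpha^{-1}\leq m$ give distinct almost sure theories.
\end{corollary}
\begin{proof}
If $r/s\neq\alpha$, then $rn-s\lfloor\alpha n\rfloor$ tends to $\pm\infty$, with the sign of $r/s-\alpha$. If $r/s=\alpha$, it is the remainder of $rn$ modulo $s$. Moreover, every rational number in the range $\alpha+\alpha^{-1}\leq m$ has the form $r/s$ with $(r,s)\in\Delta_m$. Now (1) and (2) follow from Theorem \ref{main2}. For (3), choose a rational number between the two given numbers and apply Proposition \ref{same}.
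\end{proof}

\begin{remark}
The bilinear map $\beta=(\beta_1,\ldots,\beta_m)$ defines a $p$-group of class at most two on the set $U\times W\times k^m$, with product
$$(u,w,z)(u',w',z')=(u+u',\,w+w',\,z+z'+\beta(u,w')).$$
Since $k^m$ is a fixed finite set, each sentence in the language of groups translates into a sentence about $\B(a,b)$. Hence the conditions of Theorem \ref{main2} are also sufficient for the convergence law and the zero-one law for these random $p$-groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Baur} W. Baur, Elimination of quantifiers for modules, Israel J. Math. {\bf 25} (1976), 64--70.

\bibitem{CB} W. Crawley-Boevey, On homomorphisms from a fixed representation to a general representation of a quiver, Trans. Amer. Math. Soc. {\bf 348} (1996), 1909--1919.

\bibitem{Deligne} P. Deligne, Cat\'egories tannakiennes, in: The Grothendieck Festschrift, Vol. II, Progr. Math. {\bf 87}, Birkh\"auser, 1990, 111--195.

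\bibitem{EPS} D. Ernst-West, D. Puder and M. Seidel, Word measures on $\GL_N(q)$ and free group algebras, Algebra Number Theory {\bf 18} (2024).

\bibitem{Fagin} R. Fagin, Probabilities on finite models, J. Symbolic Logic {\bf 41} (1976), 50--58.

\bibitem{Fulman} J. Fulman, Random matrix theory over finite fields, Bull. Amer. Math. Soc. {\bf 39} (2002), 51--85.

\bibitem{GKLT} Yu. V. Glebskii, D. I. Kogan, M. I. Liogon'kii and V. A. Talanov, Range and degree of realizability of formulas in the restricted predicate calculus, Cybernetics {\bf 5} (1969), 142--154.

\bibitem{Kac} V. G. Kac, Infinite root systems, representations of graphs and invariant theory, Invent. Math. {\bf 56} (1980), 57--92.

\bibitem{King} A. D. King, Moduli of representations of finite dimensional algebras, Quart. J. Math. Oxford {\bf 45} (1994), 515--530.

\bibitem{LQ} Y. Li and Y. Qiao, Linear algebraic analogues of the graph isomorphism problem and the Erd\H{o}s--R\'enyi model, Proceedings of FOCS 2017; arXiv:1708.04501.

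\bibitem{LMN} K. Luh, S. Meehan and H. H. Nguyen, Some new results in random matrices over finite fields, arXiv:1907.02575.

\bibitem{Lynch} J. F. Lynch, Probabilities of first-order sentences about unary functions, Trans. Amer. Math. Soc. {\bf 287} (1985), 543--568.

\bibitem{Monk} L. Monk, Elementary-recursive decision procedures, Ph.D. thesis, University of California, Berkeley, 1975.

\bibitem{Prest} M. Prest, Model Theory and Modules, London Math. Soc. Lecture Note Ser. {\bf 130}, Cambridge University Press, 1988.

\bibitem{Reineke} M. Reineke, The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli, Invent. Math. {\bf 152} (2003), 349--368.

\bibitem{Riedtmann} C. Riedtmann, Lie algebras generated by indecomposables, J. Algebra {\bf 170} (1994), 526--546.

\bibitem{SW} W. Sawin and M. M. Wood, The moment problem for random objects in a category, arXiv:2210.06279.

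\bibitem{SS} S. Shelah and J. Spencer, Zero-one laws for sparse random graphs, J. Amer. Math. Soc. {\bf 1} (1988), 97--115.

\bibitem{Shen} J. Shen, Universality of rational canonical form for random matrices over a finite field, arXiv:2510.16225.

\bibitem{Wood} M. M. Wood, The distribution of sandpile groups of random graphs, J. Amer. Math. Soc. {\bf 30} (2017), 915--958.

\end{thebibliography}

\end{document}
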